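\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gl}{\mathrm{gl}}
\newcommand{\Sl}{\mathrm{sl}}

\title{Cohomology of vector fields acting on differential operators:
a short proof of the Lecomte--Ovsienko theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a manifold of dimension at least two. Lecomte and Ovsienko
determined the first cohomology of $\Vect(M)$ with values in the differential
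operators between spaces of symmetric contravariant tensor fields. We prove
their theorem without projective equivariance and without Peetre's theorem. The
computation is made at one point. There a cocycle reduces to two real numbers,
and one pair of commuting quadratic vector fields gives all the relations
between them.
\end{abstract}

\section{Introduction and statement of the theorem}

Throughout, $M$ is a connected, Hausdorff, second countable smooth manifold of
dimension $n\geq2$, and $\Vect(M)$ is its Lie algebra of smooth vector fields.

The infinitesimal deformations of a module are classified by the first
cohomology with values in its endomorphisms. For the $\Vect(M)$-module of
symbols of differential operators, and for endomorphisms that are themselves
differential, this cohomology was found by Lecomte and Ovsienko \cite{LO}. The
aim of this note is to give an elementary proof of their result.

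\subsection{Operators on the space of symbols}

Write $\cS_k=\Gamma(S^kTM)$, and view its elements as functions on $T^*M$ that
are homogeneous polynomials of degree $k$ on the fibers. Thus
$\cS_1=\Vect(M)$. In canonical coordinates $(x,\xi)$ put
\[
\partial_i=\frac{\partial}{\partial x_i},\qquad
\delta_i=\frac{\partial}{\partial\xi_i},\qquad
\rD=\sum_i\partial_i\delta_i .
\]
The Lie derivative along $X\in\cS_1$ is
$L_X=\sum_i\big((\delta_iX)\,\partial_i-(\partial_iX)\,\delta_i\big)$.

The space $\cD(\cS_k,\cS_\ell)$ of linear differential operators of finite
order is a $\Vect(M)$-module under $L_XB=L_X\circ B-B\circ L_X$. A
\emph{cocycle} is a linear map $c:\Vect(M)\to\cD(\cS_k,\cS_\ell)$ such that
\begin{equation}\label{cocycle}
c([X,Y])=L_Xc(Y)-L_Yc(X).
\end{equation}
We assume neither continuity of $c$ nor a uniform bound on the orders of the
operators $c(X)$. The coboundary of $B$ is $dB:X\mapsto L_XB$. We fix
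$k,\ell\geq0$ and set
\[
p=k-\ell .
\]

\subsection{The Main Theorem}

\begin{thm}[Lecomte--Ovsienko]\label{main}
One has
\[
\rH^1(\Vect(M);\cD(\cS_k,\cS_\ell))\cong
\begin{cases}
\bbR\oplus\rH^1_{\rm DR}(M), & p=0,\\
\bbR, & p=1 \text{ and } \ell\neq0,\\
\bbR, & p=2,\\
0, & \text{in all other cases.}
\end{cases}
\]
\end{thm}

Connectedness is tacit in \cite{LO}. Without it, the proof below gives
$\rH^0_{\rm DR}(M)$ in place of $\bbR$.

The original proof restricts a cocycle to the projective subalgebra
$\Sl(n+1,\bbR)$ and invokes Lecomte's computation \cite{Lec} of the cohomology
of that subalgebra. It then classifies the projectively equivariant bilinear
operators through a system of recurrence relations, selects the cocycles among
them, and glues. The same method is followed in \cite{AAL} for forms and
multivector fields, and in \cite{Bou} for weighted symbols. We know of no
published proof of Theorem~\ref{main} along other lines.

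We work instead with the vector fields that vanish at a point. Passing to this
subalgebra and using the Euler field are classical devices of Gelfand--Fuchs
theory \cite{Fuk}; see \cite{FF} for the line, and \cite{Skr,BD} for algebraic
treatments of tensor modules. The use of invariant theory comes from \cite{LO},
and so do the generating classes. The simplification lies in
Section~\ref{normal}, where a cocycle is normalized by removing a divergence
term, and in Section~\ref{pair}, where the single identity (\ref{key}) finishes
the computation. Beyond basic differential geometry we use three textbook
facts, each stated where it is needed: the Moyal formula, the first fundamental
theorem of invariant theory, and Whitehead's first lemma.

\subsection{Locality}

The following statement and its reduction to brackets are as in \cite{LO}. We
include an explicit decomposition into brackets, of a kind familiar from the
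study of ideals of vector fields (cf.\ \cite{Gra}).

\begin{pro}\label{local}
If $c$ is a cocycle and $X$ vanishes near $x$, then $c(X)$ vanishes near $x$.
\end{pro}

\begin{proof}
By (\ref{cocycle}), it suffices to write $X$ as a finite sum of brackets of
fields vanishing near $x$. Take a Riemannian metric and finitely many functions
$u_i$ whose differentials have no common zero, such as the components of an
embedding. Let $\chi$ equal $1$ on the support of $X$ and $0$ near $x$. Put
$Y_i=\chi\operatorname{grad}u_i$ and $h_i=Y_i(u_i)$. Since $\sum h_i^2>0$ on
the support of $X$, we have $X=\sum h_i^2Z$ for a smooth field $Z$ with the
same support. For $Z_i=h_iZ-\frac12Z(u_i)Y_i$ one gets
\[
[Y_i,u_iZ_i]-[u_iY_i,Z_i]=h_iZ_i+Z_i(u_i)Y_i=h_i^2Z .
\]
Now sum over $i$.
\end{proof}

\section{The generating cocycles}\label{generators}

For $p=0,1,2$ we construct a cocycle $\gamma$ on $M$ such that, on each
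coordinate domain,
\begin{equation}\label{chart}
\gamma=\gamma^0+dR
\end{equation}
for some differential operator $R$, where
\begin{equation}\label{flat}
\gamma^0(X)P=
\begin{cases}
(\rD X)\,P, & p=0,\\[3pt]
\sum(\partial_i\partial_jX)\,\delta_i\delta_jP, & p=1,\\[3pt]
\frac18\sum(\partial_i\partial_j\delta_mX)\,\partial_m\delta_i\delta_jP
-\frac1{24}\sum(\partial_i\partial_j\partial_mX)\,\delta_i\delta_j\delta_mP,
& p=2.
\end{cases}
\end{equation}
For all other $p$ we put $\gamma=\gamma^0=0$. Note that $\gamma^0$ also
vanishes when $p=1$ and $\ell=0$.

\subsection{Case $k=\ell$}

Let $\gamma(X)$ be multiplication by the divergence of $X$ with respect to a
positive density. If this density is $e^f|dx|$ in a chart, then (\ref{chart})
holds with $R=f\,\Id$. In addition, for a $1$-form $\omega$, the map
$X\mapsto\omega(X)\,\Id$ is a cocycle exactly when $\omega$ is closed.

\subsection{Case $k=\ell+1$}

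Choose a torsion-free connection $\nabla$. The map $X\mapsto L_X\nabla$ is a
cocycle with values in symmetric $(1,2)$-tensors. Put
$\gamma(X)=\sum(L_X\nabla)^m_{ij}\,\xi_m\delta_i\delta_j$. The flat connection
of a chart gives $\gamma^0$, so (\ref{chart}) holds with
$R=\sum\Gamma^m_{ij}\,\xi_m\delta_i\delta_j$, where the $\Gamma^m_{ij}$ are the
Christoffel symbols of $\nabla$. If $\ell=0$, then $\gamma=0$.

\subsection{Case $k=\ell+2$}

As in \cite{LO}, we use half-densities; the link with the Moyal product appears
in \cite{LO,AAO}. Let $\cA^m$ be the space of differential operators $T$ of
order $\leq m$ on half-densities whose formal adjoint is $T^*=(-1)^mT$. The Lie
derivative of half-densities is skew-adjoint. Hence $\cA^m$ is a
$\Vect(M)$-module under the commutator, and the principal symbol
$\sigma_m:\cA^m\to\cS_m$ is equivariant. The kernel of $\sigma_k$ is
$\cA^{k-2}$, because an operator of order exactly $k-1$ cannot satisfy
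$T^*=(-1)^kT$.

In a chart, the Weyl ordering
\[
W(f(x)\xi^\alpha)=2^{-|\alpha|}\sum_{\beta\leq\alpha}\binom\alpha\beta\,
\partial^\beta\circ f\circ\partial^{\alpha-\beta}
\]
maps $\cS_k$ into $\cA^k$ and is a right inverse of $\sigma_k$. For a vector
field $X$, the operator $W(X)$ is the Lie derivative of half-densities.
Moyal's formula \cite[\S18.5]{Hor} reads
\[
W(P)W(P')=\sum_{r\geq0}\frac{W(\Pi^r(P,P'))}{2^r\,r!},\qquad
\Pi=\sum_i(\delta_i\otimes\partial_i-\partial_i\otimes\delta_i),
\]
where $\Pi^r$ is applied to $P\otimes P'$ and the two factors are then
multiplied. Even $r$ drop out of a commutator, and $\Pi(X,P)=L_XP$. Therefore
\begin{equation}\label{moyal}
\sigma_{k-2}\big([W(X),W(P)]-W(L_XP)\big)=\tfrac1{24}\Pi^3(X,P)=\gamma^0(X)P .
\end{equation}

With a partition of unity $(\rho_\nu)$ subordinate to an atlas, put
$Q(P)=\sum_\nu W_\nu(\rho_\nu P)$. This is a global right inverse
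$\cS_k\to\cA^k$ of $\sigma_k$. Its coboundary takes values in
$\Hom(\cS_k,\cA^{k-2})$, so
\[
\gamma(X)P=\sigma_{k-2}\big([L_X,Q(P)]-Q(L_XP)\big)
\]
satisfies the cocycle identity. By (\ref{moyal}), formula (\ref{chart}) holds
with $R=\sigma_{k-2}\circ(Q-W)$, which is a differential operator of order
$\leq k$. In particular $\gamma(X)\in\cD(\cS_k,\cS_{k-2})$.

\section{Cohomology of the isotropy subalgebra}

\subsection{The statement at one point}

Let $\fg$ be the Lie algebra of germs at $0\in\bbR^n$ of smooth vector fields
vanishing at $0$. Let $V$ be the space of maps $P\mapsto(BP)|_{x=0}$, where $B$
is a differential operator from $\cS_k$ to $\cS_\ell$ on $\bbR^n$. In this
section every operator is evaluated at $x=0$ and regarded as an element of $V$.

The Lie derivative of operators induces an action $X\cdot T$ of $\fg$ on $V$,
and $\gamma^0$ induces a cocycle $\fg\to V$. If $X$ vanishes to second order at
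$0$, then
\begin{equation}\label{action}
(X\cdot T)(P)=-T(L_XP).
\end{equation}

For $w\geq0$, let $\fg_w\subset\fg$ consist of the fields whose coefficients
are homogeneous polynomials of degree $w+1$. Thus $\fg_0\cong\Gl(n,\bbR)$. Put
$F=\fg_0\oplus\fg_1$. Let $V_w\subset V$ consist of the maps involving only
$x$-derivatives of order exactly $p-w$, with $V_w=0$ for $w>p$. Each $V_w$ is
finite-dimensional, and $V=\bigoplus_wV_w$. The Euler field
$\cE=\sum x_i\xi_i$ acts on $\fg_w$ and on $V_w$ as multiplication by $w$.
Consequently $\fg_w\cdot V_{w'}\subset V_{w+w'}$.

\begin{thm}\label{point}
{\rm(i)} The elements of $V$ annihilated by $F$ are the multiples of $\Id$ if
$p=0$, and only $0$ otherwise.

{\rm(ii)} The class of $\gamma^0$ spans $\rH^1(\fg;V)$. It is non-zero if
$p=0$, if $p=1$ and $\ell\neq0$, and if $p=2$.
\end{thm}

\subsection{Reduction to linear and quadratic fields}

\begin{lem}\label{determined}
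A cocycle $c:\fg\to V$ that vanishes on $F$ is zero.
\end{lem}

\begin{proof}
The kernel of $c$ is a subalgebra, so it contains the subalgebra generated by
$F$. The latter contains every $x_1^m\xi_1$ with $m\geq1$, since
\[
x_1^3\xi_1=[x_1^2\xi_2,x_1x_2\xi_1]+2[x_1^2\xi_1,x_1x_2\xi_2],\qquad
[x_1^2\xi_1,x_1^m\xi_1]=(m-2)\,x_1^{m+1}\xi_1 .
\]
It is also stable under $\mathrm{GL}(n,\bbR)$. Hence it contains all fields
$\langle\eta,x\rangle^m\langle\xi,v\rangle$ with $\langle\eta,v\rangle\neq0$,
and these span $\fg_{m-1}$. So $c$ vanishes on polynomial fields.

Fix $w$. We show that $c(X)$ has no component in $V_w$. After subtracting a
Taylor polynomial, we may suppose that $X$ vanishes at $0$ to order $|w|+2$.
Then the field with coefficients
\[
Y_i(x)=\int_0^1t^{-w-2}X_i(tx)\,dt
\]
is smooth and belongs to $\fg$. The coefficients of $[\cE,Y]-wY$ are
$\int_0^1\frac{d}{dt}\big(t^{-w-1}X_i(tx)\big)dt=X_i(x)$. As $c(\cE)=0$, it
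follows that $c(X)=(\cE-w)\cdot c(Y)$, whose component in $V_w$ is zero.
\end{proof}

\subsection{Invariants of the linear algebra}

For $p\geq1$ define three maps $\fg_1\to V_1$:
\begin{align*}
I_1(X)&=\sum(\partial_i\partial_jX)\,\delta_i\delta_j\rD^{p-1},\\
I_2(X)&=\sum(\partial_i\partial_j\delta_mX)\,\partial_m\delta_i\delta_j\rD^{p-2},\\
I_3(X)&=\sum(\partial_i\rD X)\,\delta_i\rD^{p-1}.
\end{align*}
We put $I_2=0$ if $p=1$. Note that $I_1=0$ if $\ell=0$. By (\ref{flat}), for
$p=1,2$ the cocycle $\gamma^0$ vanishes on $\fg_0$, and on $\fg_1$ it equals
$I_1$ and $\frac18I_2$ respectively.

\begin{lem}\label{weyl}
The $\fg_0$-invariants of $V$ are the multiples of $\rD^p$ if $p\geq0$, and
only $0$ if $p<0$. For $p\geq1$, every $\fg_0$-equivariant map $\fg_1\to V$ is
a linear combination of $I_1,I_2,I_3$. Moreover, $I_1\neq0$ if $\ell\geq1$, and
$I_2\neq0$ if $p\geq2$.
\end{lem}

\begin{proof}
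The Euler field forces an invariant to lie in $V_0$ and an equivariant map to
take values in $V_1$. They are therefore determined by their values on
\[
X=\langle\eta,x\rangle^2\langle\xi,v\rangle,\qquad
P=\langle\zeta,x\rangle^m\langle\xi,u\rangle^k,
\]
where $m=p$ and $m=p-1$ respectively. These values are $\Gl(n,\bbR)$-invariant
polynomials in the vectors $u,v$ and the covectors $\xi,\eta,\zeta$. By the
first fundamental theorem \cite{Wey}, any such polynomial is a polynomial in
the pairings of a covector with a vector.

In the first case, the only monomial of the right degrees is
$\langle\zeta,u\rangle^p\langle\xi,u\rangle^\ell$, and $\rD^p$ gives a non-zero
multiple of it. In the second case, the vector $v$ occurs once, and a monomial
is determined by the covector paired with $v$. This is $\xi$ (possible if
$\ell\geq1$), or $\zeta$ (possible if $p\geq2$), or $\eta$. The maps
$I_1,I_2,I_3$ give non-zero multiples of these three monomials.
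\end{proof}

All remaining computations involve only the two commuting fields
\[
K_1=x_1^2\xi_1,\qquad K_2=x_2^2\xi_2 .
\]
Directly from the definitions,
\begin{equation}\label{rules}
\begin{aligned}
L_{K_i}(x^\alpha\xi^\beta)&=(\alpha_i-2\beta_i)\,x_i\,x^\alpha\xi^\beta,
&\qquad
\rD^{|\alpha|}(x^\alpha\xi^\beta)&=|\alpha|!\;\delta^\alpha\xi^\beta,\\
I_1(K_i)&=2\xi_i\delta_i^2\rD^{p-1},
&
I_2(K_i)&=2\partial_i\delta_i^2\rD^{p-2}\quad(p\geq2).
\end{aligned}
\end{equation}

\begin{lem}\label{div}
For $p\geq1$, the restriction of $d(\rD^p)$ to $\fg_1$ is not a linear
combination of $I_1$ and $I_2$. In particular, it is not zero.
\end{lem}

\begin{proof}
The symbol $P=x_2^{p-1}\xi_1\xi_2^{k-1}$ is linear in $\xi_1$, so $I_1(K_1)$
and $I_2(K_1)$ annihilate it. On the other hand, since $k\geq p$,
\[
(K_1\cdot\rD^p)(P)=2\,\rD^p(x_1P)=2\,p!\;\delta_2^{p-1}\xi_2^{k-1}\neq0 .
\qedhere
\]
\end{proof}

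Lemmas \ref{weyl} and \ref{div} prove Theorem~\ref{point}(i). They also prove
the non-vanishing in (ii). Indeed, for $p=1,2$ a primitive of $\gamma^0$ would
be $\fg_0$-invariant, hence a multiple of $\rD^p$. Lemma~\ref{div} rules this
out, since $\gamma^0|_{\fg_1}$ is a non-zero multiple of $I_1$ or $I_2$ in the
stated cases. For $p=0$, the element $\gamma^0(\cE)=n\,\Id\in V_0$ does not lie
in $\cE\cdot V$.

It remains to show that $\gamma^0$ spans $\rH^1(\fg;V)$.

\subsection{Normal form of a cocycle}\label{normal}

Let $c:\fg\to V$ be a cocycle. We are free to subtract coboundaries and
multiples of $\gamma^0$, and by Lemma~\ref{determined} it is enough to reach a
cocycle that vanishes on $F$.

Since $\cE$ is invertible on $\bigoplus_{w\neq0}V_w$, we can arrange that
$c(\cE)\in V_0$. For $X\in\fg_w$, the cocycle identity for $\cE$ and $X$ is
\[
(\cE-w)\cdot c(X)=X\cdot c(\cE).
\]
The right side lies in $V_w$, and the left side has no component in $V_w$. So
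both vanish: $c(\fg_w)\subset V_w$, and $F$ annihilates $c(\cE)$. By
Theorem~\ref{point}(i) we obtain $c(\cE)=0$, after subtracting a multiple of
$\gamma^0$ if $p=0$.

Whitehead's first lemma \cite[Ch.~III]{Jac} says that $\rH^1$ of a semisimple
Lie algebra with values in a finite-dimensional module is zero. Hence $c$
agrees on $\Sl(n,\bbR)\subset\fg_0$ with $dB$ for some $B\in V_0$. Since
$dB(\cE)=0$, subtracting $dB$ makes $c$ vanish on $\fg_0$. The cocycle identity
then says that $c|_{\fg_1}$ is $\fg_0$-equivariant.

If $p\leq0$, then $V_1=0$, so $c|_F=0$ and we are done. Let $p\geq1$. The
coboundary $d(\rD^p)$ vanishes on $\fg_0$, and by Lemmas \ref{weyl} and
\ref{div} its restriction to $\fg_1$ has a non-zero coefficient of $I_3$.
Subtracting a multiple of it, we arrive at
\begin{equation}\label{nf}
c|_{\fg_0}=0,\qquad c|_{\fg_1}=\lambda I_1+\mu I_2,\qquad\lambda,\mu\in\bbR .
\end{equation}
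For $p=1$ this says that $c=\lambda\gamma^0$ on $F$, which settles that case.

\subsection{End of the proof of Theorem \ref{point}}\label{pair}

Let $p\geq2$. Since $[K_1,K_2]=0$, the cocycle identity and (\ref{action}) give
\begin{equation}\label{commute}
c(K_1)(L_{K_2}P)=c(K_2)(L_{K_1}P).
\end{equation}
Take
\[
P=x_1^{p-2}\,\xi_1^{p-1+r}\,\xi_2^{1+s},\qquad r+s=\ell,\quad r,s\geq0,
\]
and put $N=\delta_1^{p-1}\delta_2(\xi_1^{p-1+r}\xi_2^{1+s})$, a non-zero
multiple of $\xi_1^r\xi_2^s$. By (\ref{rules}) and (\ref{nf}),
\begin{align*}
L_{K_2}P&=-2(1+s)\,x_2P,
& c(K_1)(x_2P)&=2\,(p-2)!\,\big((p-1)r\lambda+(p-2)\mu\big)N,\\
L_{K_1}P&=-(p+2r)\,x_1P,
& c(K_2)(x_1P)&=2\,(p-2)!\,(p-1)s\lambda\,N .
\end{align*}
So (\ref{commute}) becomes
\begin{equation}\label{key}
2(1+s)\big((p-1)r\lambda+(p-2)\mu\big)=(p+2r)(p-1)s\lambda .
\end{equation}
The choices $(r,s)=(\ell,0)$ and $(r,s)=(0,\ell)$ yield
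\[
(p-2)\mu=-(p-1)\ell\lambda,\qquad
2(1+\ell)(p-2)\mu=p(p-1)\ell\lambda .
\]
Therefore
\[
\ell\lambda=0,\qquad(p-2)\mu=0 .
\]
The first equation gives $\lambda I_1=0$, because $I_1=0$ when $\ell=0$. Thus
$c|_F=0$ if $p\geq3$, and $c=8\mu\gamma^0$ on $F$ if $p=2$. By
Lemma~\ref{determined}, this completes the proof of Theorem~\ref{point}. \qed

\section{Proof of Theorem \ref{main}}

For an operator $B$ on $M$, let $B_x$ be the map $P\mapsto(BP)(x)$. In a chart,
translation identifies the space of these maps with $V$, and the germs of
fields vanishing at $x$ with $\fg$. An operator on the chart is then a smooth
map $x\mapsto B_x\in V$ taking its values, locally, in a finite-dimensional
subspace. If $X(x)=0$, then $(L_XB)_x=X\cdot B_x$.

Let $c$ be a cocycle on $\Vect(M)$. By Proposition~\ref{local}, $c(X)_x$
depends only on the germ of $X$ at $x$. So $c$ can be applied to locally
defined fields, and $X\mapsto c(X)_x$ is a cocycle $c_x:\fg\to V$. By
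(\ref{chart}), $\gamma_x$ is cohomologous to $\gamma^0$.

\subsection{Removing the isotropy part}

We claim that there are a smooth function $a$ and an operator $B$, locally of
finite order, such that
\begin{equation}\label{pointwise}
c_x=a(x)\,\gamma_x+d(B_x)\qquad\text{for all }x\in M .
\end{equation}
This condition is affine in $(a(x),B_x)$, so local solutions can be combined by
a partition of unity. We may therefore work near a given point of a chart and,
by (\ref{chart}), replace $\gamma_x$ with $\gamma^0$.

The translate to $x$ of a field in $F$ is a linear combination of the finitely
many monomial fields of degree $\leq2$, with coefficients polynomial in $x$.
Hence $x\mapsto c_x|_F$ is a smooth map whose values span a finite-dimensional
subspace $H\subset\Hom(F,V)$. By Theorem~\ref{point}(ii), $H$ lies in the image
of the linear map
\[
\bbR\oplus V\to\Hom(F,V),\qquad(t,T)\mapsto(t\gamma^0+dT)|_F .
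\]
Choose a linear right inverse on $H$ and apply it to $c_x|_F$. This gives a
smooth pair $(a(x),B_x)$, with values in a finite-dimensional space, for which
(\ref{pointwise}) holds on $F$. By Lemma~\ref{determined} it holds on $\fg$,
and the claim is proved. When $\gamma=0$ we take $a=0$.

\subsection{The remainder is a closed form}

Put $c'=c-dB-a\gamma$. By (\ref{pointwise}), $c'(X)_x=0$ whenever $X(x)=0$. In
a chart, therefore, $c'(X)=\sum_jX_j\,\omega_j$, where
$\omega_j=c'(\partial_j)$.

Write the cocycle identity for $c'+a\gamma=c-dB$ at the point $x$, for a field
$X$ with $X(x)=0$ and for $Y=\partial_i$. In the part coming from $c'$, the
terms $L_Yc'(X)$ and $c'([X,Y])$ take the opposite values
$\pm\sum_j\partial_iX_j(x)\,(\omega_j)_x$ and cancel. Since $\gamma$ is a
cocycle, the part coming from $a\gamma$ is $X(a)\gamma(Y)-Y(a)\gamma(X)$. What
is left is
\[
X\cdot(\omega_i)_x=\partial_ia(x)\,\gamma_x(X)\qquad\text{for all }X\in\fg .
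\]
If $\gamma\neq0$, then $\gamma_x$ is not a coboundary by
Theorem~\ref{point}(ii), so $\partial_ia(x)=0$. Thus in all cases $a$ is
constant and $(\omega_i)_x$ is $\fg$-invariant. By Theorem~\ref{point}(i),
$c'(X)=\omega(X)\,\Id$ for a $1$-form $\omega$, which is zero unless $p=0$. As
$c'$ is now a cocycle, $\omega$ is closed. We have shown that
\begin{equation}\label{final}
c=a\gamma+\omega\,\Id+dB .
\end{equation}

The operator $B$ has finite order on all of $M$. Otherwise there would be a
sequence of distinct points $y_j$, without accumulation point, such that the
order $m_j$ of $B_{y_j}$ tends to infinity. Choose one vector field $X$ that
equals, near each $y_j$, the Euler field of a chart centered at $y_j$. Then
$(L_XB)_{y_j}=\cE\cdot B_{y_j}$ has order $m_j$ as soon as $m_j\neq p$. But
$L_XB$ has finite order by (\ref{final}), a contradiction.

\subsection{Independence of the classes}

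Suppose that $a\gamma+\omega\,\Id=dB$, where $a$ is a constant and $\omega$ is
closed, with $a=0$ if $\gamma=0$ and $\omega=0$ if $p\neq0$. On fields
vanishing at $x$ this reads $a\gamma_x=d(B_x)$. By Theorem~\ref{point}(ii),
$a=0$, so every $B_x$ is invariant. If $p=0$, Theorem~\ref{point}(i) gives
$B=f\,\Id$ for a smooth function $f$, and then $\omega=df$. Conversely,
$df\,\Id=d(f\,\Id)$ is a coboundary.

Together with (\ref{final}), this shows that the cohomology is the direct sum
of the line spanned by $[\gamma]$, present exactly when $p=0$, $p=2$, or $p=1$
and $\ell\neq0$, and of a copy of $\rH^1_{\rm DR}(M)$, present when $p=0$. This
is Theorem~\ref{main}. \qed

\end{document}
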